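# Zonotopes and the edge formula for the canonical form: a short proof by balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumbach, Freyer, Weigert and Winter proved that a $d$-polytope has the maximal adjoint degree drop $d-1$ exactly if it is a zonotope. They also proved that the reduced canonical form $\Omega_0$ is a sum of contributions from the edges. We derive both theorems from one known identity, the divergence theorem on the normal cone of a vertex. The first follows by putting weights on the vertices and projecting along edges. The second follows by taking an inner product. We also give a linear algebra proof of their determinantal identity for simplices.

## 1. Introduction

Let $P\subset\mathbb R^d$ be a $d$-dimensional polytope with $m$ facets. The volume of the polar of $P-x$ depends rationally on the interior point $x$:
$$\Omega(P;x):=d!\operatorname{vol}(P-x)^\circ=\frac{\operatorname{adj}_P(x)}{\prod_F L_F(x)} .$$
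Here $L_F(x)$ is the signed distance of $x$ from the hyperplane of the facet $F$, positive inside $P$. The function $\Omega$ is the *canonical form* of Arkani-Hamed, Bai and Lam [1], and $\operatorname{adj}_P$ is the *adjoint* of Wachspress [11] and Warren [12].

Baumbach, Freyer, Weigert and Winter [3] studied $\Omega$ at infinity by means of the *degree drop* and the *reduced canonical form*,
$$\operatorname{drop}(P):=m-d-1-\deg\operatorname{adj}_P,\qquad \Omega_0(P;x):=\big[x_0^{-d-1}\,\Omega(P;x/x_0)\big]_{x_0=0}.$$
Their two main results are the following.

1. The drop is at most $d-1$, with equality exactly for zonotopes, that is, for Minkowski sums of segments (Theorem 3.3 below).
2. The function $-\|x\|^2\,\Omega_0(P;x)$ is the sum of the canonical forms of the projected tangent cones at the edges, each multiplied by the edge length (Theorem 4.1 below).

The proof of (1) in [3] uses the valuation property of $\Omega$, the residue formula for facets, the translation invariance of $\Omega_0$, a cut-and-paste argument for polygons, and the characterization of zonotopes by their 2-faces. The proof of (2) is separate. It writes $P$ as a signed sum of ortho-simplices and evaluates a family of determinants on each of them. We know of no other proofs; the recent paper [4] refers to [3] for the theory of the drop.

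The proofs given here need none of these ingredients. Apart from calculus, they use only basic facts on normal cones and the connectivity of the edge graph. The idea for (1) can be seen on a segment.

**Example 1.1.** The canonical form of $[\alpha,\beta]$ has one summand for each vertex. Give the summands weights, not both zero:
$$\frac{c_\alpha}{x-\alpha}+\frac{c_\beta}{\beta-x}.$$
For large $x$ this equals $(c_\alpha-c_\beta)/x+O(x^{-2})$. Its degree is $-1$ if the weights differ and $-2$ if they agree. So the fastest possible decay forces the weights to be constant.

We show that the same holds in every dimension, with $-2d$ in place of $-2$. We then project $P$ along an edge and weight each vertex of the image by the length of the fiber above it. Maximal drop forces these lengths to be constant, and this makes $P$ a zonotope.

The tool behind both proofs, Lemma 2.2, is not new. It is the equilibrium condition of the Wachspress (or Izmestiev) stress, which goes back to Lovász [9] and Izmestiev [7]; see also Winter [13]. Pachyli, Prosanov and Winter [10, Lemma 3.2] derive it from Minkowski's balancing relation. We state it with exponential integrals, as used for $\Omega$ in [1] and by Gao, Lam and Xue [6]. Applying Stokes' formula to such integrals is a technique of Barvinok [2]. What we add is the weighted degree bound and the deduction of (1) and (2) from this identity.

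### 1.1. Overview of the paper

Section 2 splits $\Omega$ into vertex terms and proves the balancing identity. Section 3 proves the characterization of zonotopes. Section 4, which is independent of Section 3, proves the edge formula and then treats simplices. The standard evaluation of the integrals is in Appendix A.

## 2. Dual volume and the balancing identity

We put $\deg(p/q):=\deg p-\deg q$ and $\deg 0:=-\infty$. Thus
$$\operatorname{drop}(P)=-d-1-\deg\Omega(P),$$
and drop $d-1$ means $\deg\Omega(P)=-2d$.

For a pointed polyhedral cone $N$ let
$$\varphi_N(z):=\int_N e^{\langle z,y\rangle}\,dy .$$
The measure is Lebesgue measure on the span of $N$, and $\varphi_{\{0\}}=1$. The integral converges when $\langle z,\cdot\rangle$ is negative on $N\setminus\{0\}$.

Let $N_f$ be the outer normal cone of a face $f$ of $P$. It is generated by the outer unit normals $u_F$ of the facets $F\supseteq f$. For $x\in\operatorname{int}P$ set
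$$\omega_f(x):=\varphi_{N_f}(x-p),\qquad p\in f .$$
The choice of $p$ does not matter, because $f-f$ is orthogonal to $N_f$.

For an edge $e$, let $\ell_e$ be its length and $\pi_e$ the orthogonal projection onto $e^\perp$. The *projected tangent cone* at $e$ is
$$T_e:=\{z\in e^\perp\mid \langle z,u_F\rangle\le 0\text{ for all facets }F\supseteq e\}.$$
Its canonical form, defined by the same polar volume inside $e^\perp$, is written $\Omega^{d-1}(T_e)$.

The following facts are well known [6, Section 2] and are derived in Appendix A.

**Proposition 2.1.**

(i) *$\varphi_N$ extends to a homogeneous rational function of degree $-\dim N$. Its poles lie on hyperplanes orthogonal to extreme rays of $N$.*

(ii) *$\omega_f$ is a linear combination of terms $1/(L_{F_1}\cdots L_{F_k})$, in each of which $u_{F_1},\dots,u_{F_k}$ is a basis of the span of $N_f$.*

(iii) *$\Omega(P)=\sum_v\omega_v$, summed over the vertices, and $\Omega^{d-1}(T_e;\pi_ex)=\varphi_{N_e}(x)$ for each edge $e$.*

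From now on $\varphi_N$ and $\omega_f$ denote these rational functions.

**Lemma 2.2 (balancing).** *For each vertex $v$ of $P$,*
$$(x-v)\,\omega_v(x)=\sum_{e=vw}\frac{w-v}{\ell_e}\,\omega_e(x), \tag{2.1}$$
*where the sum runs over the edges at $v$.*

*Proof.* It suffices to consider $x\in\operatorname{int}P$. Then $y\mapsto e^{\langle x-v,y\rangle}$ decays exponentially on $N_v$, and the left side is the integral of its gradient over $N_v$. The facets of $N_v$ are the cones $N_e$ of the edges $e=vw$, with outer unit normals $(w-v)/\ell_e$. So (2.1) is the divergence theorem. $\square$

A *weight* on $P$ is a real function $c$ on its vertices. Define
$$W(P,c):=\sum_v c(v)\,\omega_v ,$$
so that $W(P,1)=\Omega(P)$. Multiply (2.1) by $c(v)$ and sum over $v$. Each edge occurs twice, which gives
$$\sum_v c(v)\,(x-v)\,\omega_v=\sum_{e=vw}\big(c(v)-c(w)\big)\frac{w-v}{\ell_e}\,\omega_e, \tag{2.2}$$
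with one summand on the right for each edge of $P$. For $c=1$ the right side vanishes, so
$$x\,\Omega(P;x)=\sum_v v\,\omega_v(x). \tag{2.3}$$
This is the familiar linear precision of the Wachspress coordinates $\omega_v/\Omega$ [8, 12].

## 3. Weights and the degree drop

### 3.1. Projecting a weight

Let $d\ge1$, let $b$ be a unit vector, and let $Q$ be the orthogonal projection of $P$ to $b^\perp$. We regard $Q$ as a full-dimensional polytope in $b^\perp$. For $y\in b^\perp$, the face of $P$ maximizing $y$ is the preimage of the face of $Q$ maximizing $y$. This has three consequences.

- The fiber of $P$ over a vertex $q$ of $Q$ is a face $[q^-,q^+]$, with $q^+-q^-=\ell_b(q)\,b$ and $\ell_b(q)\ge0$.
- The edges of $P$ parallel to $b$ are exactly the fibers with $\ell_b(q)>0$.
- Such an edge $e$ has the same normal cone as $q$. Hence $\omega_e(z+tb)=\omega^Q_q(z)$ for $z\in b^\perp$, where $\omega^Q_q$ is the vertex term of $Q$.

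A weight $c$ on $P$ induces the weight
$$\partial_bc(q):=c(q^+)-c(q^-)$$
on $Q$. Similar jumps across hyperplanes are used for another purpose in [6, Section 3].

**Lemma 3.1.** $\deg W(Q,\partial_bc)\le\deg W(P,c)+1$.

*Proof.* Fix a generic $z\in b^\perp$, put $x=z+tb$, and let $t\to\infty$. We have $L_F(x)=L_F(z)-t\langle u_F,b\rangle$. By Proposition 2.1(ii), $\omega_f(x)\to0$ unless $N_f\subseteq b^\perp$. So all vertex terms tend to zero, and so do the terms of all edges not parallel to $b$. Taking the inner product of (2.2) with $b$, we obtain
$$\lim_{t\to\infty}\,t\,W(P,c;z+tb)=-W(Q,\partial_bc;z). \tag{3.1}$$

By Proposition 2.1(ii) we can write $W(P,c)=A/\prod_FL_F$ with a polynomial $A$. Suppose that $r$ of the $m$ factors $L_F(z+tb)$ depend on $t$. Their leading coefficients in $t$ are nonzero constants. The limit (3.1) is finite, so it is a constant multiple of the coefficient of $t^{r-1}$ in $A(z+tb)$, divided by the other $m-r$ factors. Its degree in $z$ is therefore at most
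$$\deg A-(r-1)-(m-r)=\deg W(P,c)+1. \qquad\square$$

We can now extend Example 1.1.

**Lemma 3.2.** *Let $P$ be a $d$-polytope, $d\ge 0$, and let $c$ be a weight that is not identically zero. Then $\deg W(P,c)\ge-2d$, and the inequality is strict if $c$ is not constant.*

*Proof.* We use induction on $d$. For $d=0$ the function $W(P,c)$ is a nonzero constant. Let $d\ge1$.

Suppose that $c$ is not constant. The edge graph is connected, so $c$ differs at the two ends of some edge. If $b$ is the direction of this edge, then $\partial_bc\ne0$. Lemma 3.1 and the induction hypothesis give
$$\deg W(P,c)\ge-2(d-1)-1=-2d+1 .$$

If $c$ is constant, we may assume $c=1$. For any unit vector $b$, (2.3) gives
$$\langle b,x\rangle\,\Omega(P;x)=W(P,\langle b,\cdot\rangle;x). \tag{3.2}$$
The weight $\langle b,\cdot\rangle$ is not constant, so the right side has degree at least $-2d+1$ by the first case. Hence $\deg\Omega(P)\ge-2d$. $\square$

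### 3.2. Polytopes of maximal drop

**Theorem 3.3** ([3, Theorems 3.5(iii) and 4.5]). *Let $P$ be a $d$-polytope with $d\ge1$. Then $\operatorname{drop}(P)\le d-1$, and equality holds if and only if $P$ is a zonotope.*

*Proof.* The inequality is Lemma 3.2 with $c=1$.

*Equality implies that $P$ is a zonotope.* Assume $\deg\Omega(P)=-2d$. Let $b$ be the direction of an edge and let $Q$ be the projection of $P$ along $b$. The weight $\langle b,\cdot\rangle$ induces the weight $\ell_b\neq 0$ on $Q$. By Lemma 3.1 and (3.2),
$$\deg W(Q,\ell_b)\le\deg\Omega(P)+2=-2(d-1).$$
By Lemma 3.2, the fiber length $\ell_b$ is constant on the vertices of $Q$.

The rest is a standard way to recognize a zonotope (compare [5] and [14, Section 7.3]). Let $b_1,\dots,b_n$ be the edge directions of $P$ up to sign, let $\ell_1,\dots,\ell_n$ be their constant fiber lengths, and put $Z:=\sum_i[0,\ell_ib_i]$. If $y$ lies on none of the hyperplanes $b_i^\perp$, it is maximized at unique vertices $v_P(y)$ of $P$ and $v_Z(y)$ of $Z$. Both are constant on each region of this hyperplane arrangement.

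Now cross $b_i^\perp$ in the direction $b_i$, at a generic point $y_0\in b_i^\perp$. The face of $P$ maximizing $y_0$ is a fiber $[q^-,q^+]$ over a vertex of the projection along $b_i$. So $v_P$ jumps by $q^+-q^-=\ell_ib_i$, which is also the jump of $v_Z$. Any two regions are joined by a sequence of such crossings, so $v_P-v_Z$ is a constant vector $s$. The support functions of $P$ and $Z+s$ then agree on a dense set, and $P=Z+s$.

*Zonotopes attain equality.* Translations do not change $\deg\Omega$, so let $P=\sum_{i=1}^n[0,a_i]$ with all $a_i\neq0$. For $t\in\mathbb R^n_{>0}$ put $P_t:=\sum_i[0,t_ia_i]$. The normal cones at the vertices of $P_t$ are the closed regions $N$ of the arrangement $\{a_i^\perp\}$. The vertex belonging to $N$ is $v_N(t)=\sum t_ia_i$, summed over those $i$ for which $\langle a_i,\cdot\rangle>0$ on $\operatorname{int}N$. Consider
$$G(t,x):=\sum_N\varphi_N\big(x-v_N(t)\big),$$
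a version of the dual mixed volume function of [6]. It is rational and homogeneous of degree $-d$ in $(t,x)$, and it equals $\Omega(P_t;x)$ for positive $t$. By (2.3),
$$x\,G(t,x)=\sum_Nv_N(t)\,\varphi_N\big(x-v_N(t)\big). \tag{3.3}$$
This holds for positive $t$, and hence as an identity of rational functions.

Fix a generic $x$. Then all $\varphi_N(x-v_N(t))$ are analytic near $t=0$, and $x$ lies in no subspace spanned by fewer than $d$ of the $a_i$. If $t$ is small and has fewer than $d$ nonzero entries, the right side of (3.3) lies in such a subspace. This forces $G(t,x)=0$.

Consequently each monomial in the Taylor series of $G(\cdot,x)$ at $t=0$ involves at least $d$ variables, and $G(t,x)=O(\|t\|^d)$. With $\mathbf 1=(1,\dots,1)$ we get
$$\Omega(P;\lambda x)=\lambda^{-d}\,G(\mathbf 1/\lambda,x)=O(\lambda^{-2d})\qquad(\lambda\to\infty).$$
Since $x$ is generic, $\deg\Omega(P)\le-2d$. Thus $\operatorname{drop}(P)\ge d-1$. $\square$

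## 4. The reduced canonical form $\Omega_0$

### 4.1. The edge formula

**Theorem 4.1** ([3, Theorem 5.4]). *For every polytope $P\subset\mathbb R^d$,*
$$\Omega_0(P;x)=-\frac1{\|x\|^2}\sum_{e}\ell_e\,\Omega^{d-1}(T_e;\pi_ex),$$
*where the sum runs over the edges of $P$.*

*Proof.* If $P$ has empty interior, so does each projected tangent cone in $e^\perp$, and both sides are zero by the convention of [3]. So let $\dim P=d$.

Take the inner product of (2.1) with $x+v$ and sum over all vertices. The two ends of an edge $e=vw$ together contribute $\langle v-w,w-v\rangle\,\omega_e/\ell_e=-\ell_e\,\omega_e$. Therefore
$$\|x\|^2\,\Omega(P;x)=\sum_v\|v\|^2\,\omega_v(x)-\sum_e\ell_e\,\omega_e(x). \tag{4.1}$$
Replace $x$ by $x/x_0$ and multiply by $x_0^{1-d}$. Choosing a point $p_e$ on each edge and using Proposition 2.1(i), we get
$$\|x\|^2\,x_0^{-d-1}\,\Omega(P;x/x_0)=x_0\sum_v\|v\|^2\varphi_{N_v}(x-x_0v)-\sum_e\ell_e\,\varphi_{N_e}(x-x_0p_e).$$
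Now set $x_0=0$ and apply Proposition 2.1(iii). $\square$

**Remark 4.2.** Identity (4.1) refines the theorem, since it describes $\Omega$ itself and not only its leading part. The inner product in the first step may also be replaced by any symmetric bilinear form. This shows that every quadratic form $S$ satisfies
$$S(x)\,\Omega_0(P;x)=-\sum_{e=vw}\frac{S(w-v)}{\ell_e}\,\Omega^{d-1}(T_e;\pi_ex).$$

### 4.2. The identity for simplices

In [3] the edge formula for a simplex is rewritten as a determinantal identity, and the authors ask for a proof by matrix methods. The identity turns out to be the classical distance formula in barycentric coordinates. Nothing above depends on this subsection.

Let $\Delta$ be a simplex with vertices $v_0,\dots,v_d$, and let $\langle u_k,x\rangle\le h_k$ define the facet opposite to $v_k$. The $u_k$ need not be unit vectors. Let $H$ be the matrix with columns $(u_k,h_k)$. Let $D_{ij}$ be the matrix whose $k$-th column is $(v_k,1)$ for $k\in\{i,j\}$ and $(u_k,0)$ otherwise.

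**Theorem 4.3** ([3, Theorem 5.6]). $\displaystyle \det(H)\,\|x\|^2=\sum_{i<j}\det(D_{ij})\,\langle x,u_i\rangle\langle x,u_j\rangle .$

*Proof.* Put $\delta_k:=\langle u_k,v_k\rangle-h_k\neq0$. The functions $\xi_k:=\langle x,u_k\rangle/\delta_k$ are the linear parts of the barycentric coordinates, so $\sum_k\xi_k=0$ and $\sum_k\xi_kv_k=x$. Expanding the squares gives
$$\|x\|^2=-\sum_{i<j}\|v_i-v_j\|^2\,\xi_i\xi_j .$$
It therefore suffices to show that
$$\delta_i\delta_j\det D_{ij}=-\|v_i-v_j\|^2\det H. \tag{4.2}$$

A translation of $\Delta$ changes $H$ and $D_{ij}$ by row operations that preserve determinants, so assume $v_i=0$. Then $h_i=-\delta_i$, and $h_k=0$ for $k\ne i$. Let $U$ have the columns $u_k$, $k\neq i$, and let $U'$ arise from $U$ by replacing $u_j$ with $v_j$. Expanding $H$ along its last row and $D_{ij}$ along column $i$ gives
$$\det H=-(-1)^{i+d}\,\delta_i\det U,\qquad\det D_{ij}=(-1)^{i+d}\det U' .$$
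The $u_k$ with $k\ne i,j$ span $v_j^\perp$, and $\langle u_j,v_j\rangle=\delta_j$. Hence $\det U=\delta_j\|v_j\|^{-2}\det U'$, which proves (4.2). $\square$

## Appendix A. Computing the cone integrals

*Proof of Proposition 2.1.* Let $N$ be generated by linearly independent vectors $g_1,\dots,g_k$ that span a parallelepiped of $k$-volume $V$. Integrating in the basis $g_1,\dots,g_k$ gives
$$\varphi_N(z)=\frac{V}{\prod_j\big(-\langle z,g_j\rangle\big)} .$$
Every pointed polyhedral cone can be triangulated using only its extreme rays, so (i) follows. So does (ii), because $-\langle x-p,u_F\rangle=L_F(x)$ for $p\in F$.

For (iii), let $K$ be a polyhedron in a $k$-dimensional Euclidean space, with support function $h_K$ and interior point $x$. The function $g:=h_K-\langle x,\cdot\rangle$ takes values in $[0,\infty]$, and $\{g\le s\}=s\,(K-x)^\circ$ for $s>0$. Hence
$$\int e^{-g(y)}\,dy=\int_0^\infty e^{-s}s^k\operatorname{vol}(K-x)^\circ\,ds=k!\operatorname{vol}(K-x)^\circ .$$
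For $K=P$, the cones $N_v$ tile $\mathbb R^d$ and $h_P=\langle v,\cdot\rangle$ on $N_v$. This gives $\Omega(P)=\sum_v\omega_v$. For $K=T_e\subseteq e^\perp$, the support function is $0$ on $N_e$ and $\infty$ elsewhere. This gives $\Omega^{d-1}(T_e;\pi_ex)=\varphi_{N_e}(\pi_ex)=\varphi_{N_e}(x)$. $\square$
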